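\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,palatino}
\usepackage[round]{natbib}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\shi}{\overline{\sigma}}
\newcommand{\slo}{\underline{\sigma}}
\newcommand{\ub}{\overline{u}_A}

\title{A Short Proof for ``Waiting for Fake News''}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the model of \citet{B2023}, a principal waits for news that an agent may be able to counterfeit. The main theorem there says when an equilibrium with beneficial search exists, shows that it is unique, and gives it in closed form. This paper proves that theorem from a single lemma, which encodes both the agent's faking and the principal's skepticism in the sign of one function. The proof gives uniqueness among all equilibria in which any search takes place. I also show that equilibria without search exist on a larger set of parameters than was originally claimed, and I find that set exactly.
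\end{abstract}

\section{Introduction}

A mining company is waiting for a core sample before deciding whether to develop a site. Its geologist knows no more about the deposit than the board does, but he has more to lose if the site is abandoned. As the board's patience runs out, he may be tempted to salt a sample. The board can protect itself in two ways: it can give up early, or it can refuse to believe a favorable result. Each defense changes when the geologist would cheat, and this in turn changes the value of the other defense.

\citet{B2023} models such situations as a game between a principal and an agent who, with probability $\sigma$, can fake favorable news. His main theorem (Propositions 1 and 2 of that paper) states that an equilibrium in which the principal gains from searching exists exactly when $\sigma$ is below a threshold $\shi$, and that there is only one. In it, both players wait until a soft deadline and then randomize until a hard deadline. The principal uses only the first defense. She sometimes gives up early, but she always follows the news.

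The difficult part is uniqueness, because the second defense has to be ruled out. The principal's response to news is an arbitrary function of time, so the agent's payoff has no evident continuity or monotonicity. The original proof handles this with nine auxiliary lemmas and seven claims on the endpoints, gaps and atoms of the two strategies and on the response to news. It then solves for the strategies separately.

I work instead with the payoff the agent would get from a fake that was sure to be believed, minus his equilibrium payoff. Where this difference is negative, he does not fake, and the principal gains by waiting. Where it is positive, she must be skeptical of news, and she loses by waiting. After multiplication by an integrating factor, the difference obeys the law of motion it would have if she believed everything, up to a positive weight. Four short steps then determine the equilibrium. The agent's support and the response to news need no separate analysis, since both can be read from the sign of this function.

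Proposition \ref{main} below is the full theorem, with a slightly stronger uniqueness statement. Boleslavsky's Proposition 3 makes the further claim that no equilibrium \emph{without} beneficial search exists when $\sigma<\shi$. Under his definition of equilibrium this claim is false. Proposition \ref{none} replaces $\shi$ by the correct threshold, which is strictly smaller. The proof of the main theorem does not use this correction.

\medskip
\noindent\textbf{Related Literature.} The model, the equilibrium formulas and the language of soft and hard deadlines are due to \citet{B2023}, whose proof is the only earlier one I know. No result of that paper is assumed here. For neighboring models of hidden manipulation, see \citet{EGMSW2022} and \citet{BT2024}.

Several ingredients of my argument are standard. Excluding gaps and atoms and then obtaining hazard rates from indifference is the usual approach to wars of attrition \citep{HWW1988}. Fixing a boundary by the date at which the strategic type has surely moved is familiar from reputation models \citep{KW1982,AG2000}. Writing two complementary nonnegative quantities as the positive and negative parts of one variable is a common device in complementarity problems \citep{R1992}. The proof of Proposition \ref{none} uses an equalizing strategy, as in classical games of timing \citep{K1959}. What is new in the main proof is the observation that the agent's regret and his loss from skepticism form a complementary pair, which lets an integrating factor absorb the response to news.

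\section{Model}

Time is continuous, and both players discount at rate $\rho>0$. The principal ends the game by choosing an action. The risky action pays both players $\omega\in\{0,1\}$, which neither knows, with $\Pr(\omega=1)=\mu$. The safe action pays $\theta$ to the principal and $\beta$ to the agent, where $0<\beta<\mu<\theta<1$.

Real news reports $\omega$. Its arrival time is independent of $\omega$ and has distribution $G$, with a positive, decreasing hazard rate $H$. Independently, the agent is \emph{manipulative} with probability $\sigma\in(0,1)$, and otherwise he is passive. His type is private. The manipulative type, from now on ``the agent,'' can at any time produce a fake report that $\omega=1$, which looks like a real one. Only the first report is ever seen, and the principal acts as soon as it arrives. She chooses safe after a report that $\omega=0$, and also if she stops without news.

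The maintained assumptions are
\[
\text{A1:}\ \ H(0)>\phi_P>H(\infty),\qquad \text{A2:}\ \ \phi_P>\phi_A,\qquad\text{where}\quad
\phi_P\equiv\frac{\rho\theta}{\mu(1-\theta)},\quad \phi_A\equiv\frac{\rho\mu}{\beta(1-\mu)}.
\]
As in the original paper, $\tau_P\in(0,\infty)$ denotes the unique time at which $H=\phi_P$.

\medskip
\noindent\textbf{First-Best Benchmarks.} Let $D(t)\equiv e^{-\rho t}(1-G(t))$, so that $D>0$ and $D'=-(\rho+H)D$. Define
\[
k(t)\equiv\frac{\mu(1-\theta)H(t)-\rho\theta}{\theta-\mu},\qquad
\ell(t)\equiv\frac{\beta(1-\mu)H(t)-\rho\mu}{\mu-\beta},\qquad
c\equiv\frac{\rho\theta}{\theta-\mu}.
\]
A player who controls the decision, sees only real news, and waits until $t$ before taking the action that he or she prefers under the prior receives
\[
u_P^{FB}(t)=\theta+(\theta-\mu)\int_0^t Dk\,ds,\qquad
u_A^{FB}(t)=\mu+(\mu-\beta)\int_0^t D\ell\,ds.
\]
Thus $k$ and $\ell$ measure the marginal value of waiting. The assumptions on $H$ enter the proofs only through the following signs:
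\begin{equation}\label{signs}
k>0\text{ on }[0,\tau_P),\qquad k<0\text{ on }(\tau_P,\infty),\qquad \ell>0\text{ on }[0,\tau_P],\qquad k+c>0.
\end{equation}

\section{Equilibrium Analysis}

\subsection{Preliminaries}

\paragraph{Strategies.} The agent draws a faking time from a distribution $F_A$ on $[0,\infty]$. The principal draws a stopping time from a distribution $F_P$ on $[0,\infty]$. If favorable news arrives at a time $t$ strictly before she stops, she chooses risky with probability $a(t)$, where $a$ is measurable. As in \citet{B2023}, each $F_i$ consists of atoms and a part with density $f_i$. Player $i$ \emph{uses} time $t$ if $t$ is an atom of $F_i$ or $f_i(t)>0$. Write
\[
x\equiv1-\sigma F_A,\qquad y\equiv1-F_P,\qquad h\equiv\sigma f_A/x.
\]
The functions $x$ and $y$ are right-continuous, $x\geq 1-\sigma>0$, and $h$ is the hazard rate of fakes as the principal perceives it.

\paragraph{Payoffs.} A player's payoff is the safe payoff, less the interest lost on it while the game continues, plus the discounted gain whenever risky replaces safe. For the principal that gain is $1-\theta$ after real favorable news and $\mu-\theta$ after a fake. For the agent it is $1-\beta$ and $\mu-\beta$. The payoffs from stopping at $t$ and from faking at $t$ are therefore
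\begin{align}
u_P(t)&=\theta+\int_0^t Dx\{\mu(1-\theta)Ha-\rho\theta\}\,ds-(\theta-\mu)\sigma\int_{[0,t)}Da\,dF_A,\label{uP}\\
u_A(t)&=\beta+\int_0^t Dy\{\mu(1-\beta)Ha-\rho\beta\}\,ds+(\mu-\beta)D(t)y(t)a(t).\label{uA}
\end{align}
The last term of \eqref{uA} is zero at $t=\infty$.

\paragraph{Equilibrium.} After favorable news at $t$, the posterior probability $\mu_1(t)$ that $\omega=1$ equals $\mu$ at an atom of $F_A$, and $\mu(H+h)/(\mu H+h)$ elsewhere. Following \citet{B2023}, a profile $(a,F_P,F_A)$ is an \emph{equilibrium} if
\begin{enumerate}
\item[(E1)] every time used by player $i\in\{A,P\}$ maximizes $u_i$, and
\item[(E2)] for every $t\geq0$, $a(t)=1$ if $\mu_1(t)>\theta$, and $a(t)=0$ if $\mu_1(t)<\theta$.
\end{enumerate}
It has \emph{beneficial search} if the principal's payoff exceeds $u_P(0)=\theta$.

Condition (E2) gives $a=0$ at the atoms of $F_A$. Elsewhere, $\mu_1-\theta$ has the sign of $k+c-h$. In particular,
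\begin{equation}\label{trust}
\text{if the agent does not use }t,\text{ then }h(t)=0\text{ and }a(t)=1.
\end{equation}
Under (E2) the atoms drop out of \eqref{uP}, and the remaining integrand is $(\theta-\mu)Dx\{a(k+c-h)-c\}$. Hence
\begin{equation}\label{P}
u_P(t)=\theta+(\theta-\mu)\int_0^t Dx\max\{k-h,\,-c\}\,ds.
\end{equation}
Away from the countably many atoms, the maximum equals $k-h$ where $a=1$ and $-c$ where $a<1$. By \eqref{signs} and \eqref{P}, $u_P$ is continuous, and it is strictly decreasing on $[\tau_P,\infty]$.

\subsection{Equilibrium With Beneficial Search}

Suppose the agent were promised that a fake at $t$ would be believed, with the rest of the principal's strategy unchanged. His payoff from faking at $t$ would be
\[
\ub(t)\equiv u_A(t)+(\mu-\beta)D(t)y(t)(1-a(t)).
\]
If this is below his equilibrium payoff, he does not fake at $t$. If it is above, only the principal's skepticism keeps him from a profitable deviation. The function $Z$ in the next lemma is the difference between the two payoffs, suitably rescaled.

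\begin{lemma}\label{index}(Temptation to Fake). In any equilibrium, there are functions $Z$ and $w$ on $[0,\infty)$, with $w$ continuous and strictly positive, such that
\begin{equation}\label{Z}
Z(t)-Z(s)=\int_s^t w\,\ell\,y\,dr-\int_{(s,t]}w\,dF_P\qquad\text{for all }0\leq s<t.
\end{equation}
Moreover, at every $t\geq0$,
\begin{enumerate}
\item[(i)] $Z(t)<0$ if and only if $t$ does not maximize $u_A$;
\item[(ii)] $Z(t)>0$ if and only if $a(t)<1$ and $y(t)>0$.
\end{enumerate}
\end{lemma}

Temptation rises while the principal waits, and only the risk that she stops can lower it. This explains why she cannot pause once she has begun to randomize. A pause would make $Z$ positive, so she would be skeptical throughout it and would have waited for nothing. Her stopping rate must instead hold $Z$ at zero. This rate is $\ell$, which is finite, so some probability is left over for a final atom, and the only place for that atom is $\tau_P$. The Appendix makes these steps precise.

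\begin{prop}\label{main}(Beneficial Search). An equilibrium with beneficial search exists if and only if
\[
\sigma<\shi\equiv1-\exp\Big\{-\int_0^{\tau_P}k\,ds\Big\}.
\]
Suppose $\sigma<\shi$, and let $\tau_M\in(0,\tau_P)$ be the unique solution of $\exp\{-\int_{\tau_M}^{\tau_P}k\,ds\}=1-\sigma$. Then the equilibrium with beneficial search is unique, and it has the following properties.
\begin{enumerate}
\item[(i)] The principal always follows favorable news: $a(t)=1$ for all $t\geq0$.
\item[(ii)] Both distributions have support $[\tau_M,\tau_P]$. For $t\in[\tau_M,\tau_P)$,
\[
F_A(t)=\frac1\sigma\Big(1-\exp\Big\{-\int_{\tau_M}^t k\,ds\Big\}\Big),\qquad
F_P(t)=1-\exp\Big\{-\int_{\tau_M}^t \ell\,ds\Big\},
\]
and $F_A(\tau_P)=F_P(\tau_P)=1$. Thus $F_A$ has no atoms, and the only atom of $F_P$ is at $\tau_P$.
\item[(iii)] Player $i\in\{A,P\}$ receives $u_i^{FB}(\tau_M)$.
\item[(iv)] It is the only equilibrium with $F_P(0)<1$.
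\end{enumerate}
\end{prop}

Apart from (iv), this is the content of Propositions 1 and 2 of \citet{B2023}. Part (iv) says that in any other equilibrium the principal must stop at time zero with certainty.

\subsection{Equilibrium Without Beneficial Search}

If the principal stops at once, the agent is indifferent among all his strategies. Immediate stopping is therefore an equilibrium outcome whenever some faking strategy keeps $u_P\leq\theta$. One way to do this is to fake at rate $h=k$ on $[0,\tau_P]$ and to place any remaining probability after $\tau_P$. By \eqref{P}, $u_P$ is then constant up to $\tau_P$. This strategy is feasible exactly when $\sigma\geq\shi$.

Search can be deterred with less faking, however, because early losses weigh more than later gains. Let the agent fake at rate $k+c$, which makes favorable news worthless, until a time $\tau_J$, and then refrain until $\tau_P$. With $q(t)\equiv\exp\{-\int_0^t(k+c)\,ds\}$, the principal's early loss equals her later gain when
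\begin{equation}\label{J}
c\int_0^{\tau_J}Dq\,ds=q(\tau_J)\int_{\tau_J}^{\tau_P}Dk\,ds.
\end{equation}

\begin{prop}\label{none}(No Beneficial Search). Equation \eqref{J} has a unique solution $\tau_J\in(0,\tau_P)$, and $\slo\equiv1-q(\tau_J)$ satisfies $0<\slo<\shi$. An equilibrium without beneficial search exists if and only if $\sigma\geq\slo$, and there is a continuum of them if $\sigma>\slo$.
\end{prop}

The game thus has a unique equilibrium exactly when $\sigma<\slo$. For $\sigma\geq\shi$, every equilibrium gives the principal $\theta$. For $\sigma\in[\slo,\shi)$, the equilibrium of Proposition \ref{main} coexists with immediate stopping, contrary to Proposition 3 of \citet{B2023}.\footnote{The proof given there cites an inequality of \citet{G1969} to pass from $v(t)\leq1-\int_0^t bv\,ds$ to $v(t)\leq\exp\{-\int_0^t b\,ds\}$. This step is invalid when the hypothesis is known only for the starting time zero. For example, with $b=1$, the function $v(t)=\max\{1-6t,\,2/5\}$ satisfies the first inequality on $[0,1]$, but $v(1)>e^{-1}$.}

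\section{Conclusion}

In equilibrium the principal can be skeptical only at times when faking is optimal. This fact reduces faking and skepticism to the sign of one function, and the equilibrium with beneficial search follows from that function's law of motion. The argument needs only the signs in \eqref{signs}, so it also covers hazard rates that are not monotone but satisfy them. It does rely on $\ell>0$ up to $\tau_P$. The case in which the agent prefers a shorter search than the principal, which \citet{B2023} sets aside, is not treated here.

\section{Appendix}

\subsection{Proof of Lemma \ref{index}}

The function $\ub$ is \eqref{uA} with its last term replaced by $(\mu-\beta)D(t)y(t)$. We have $d(Dy)=-(\rho+H)Dy\,dt-D\,dF_P$ and
\[
\mu(1-\beta)H-\rho\beta-(\mu-\beta)(\rho+H)=(\mu-\beta)\ell.
\]
Hence, for any strategy profile, $\ub$ is right-continuous and satisfies
\begin{equation}\label{A}
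d\ub=(\mu-\beta)D\,(\ell y\,dt-dF_P)-\mu(1-\beta)HDy(1-a)\,dt
\end{equation}
as an identity of measures on $(0,\infty)$.

Now fix an equilibrium. Let $V\equiv\max u_A$, and write
\[
\Delta\equiv\ub-V=S-R,\qquad S\equiv(\mu-\beta)Dy(1-a)\geq0,\qquad R\equiv V-u_A\geq0.
\]
If $R(t)>0$, the agent does not use $t$, so $S(t)=0$ by \eqref{trust}. Therefore $S=\max\{\Delta,0\}$ and $R=\max\{-\Delta,0\}$. This proves (i) and (ii) with $\Delta$ in place of $Z$. It also turns \eqref{A} into
\[
d\Delta+\lambda\Delta\,dt=(\mu-\beta)D\,(\ell y\,dt-dF_P),\qquad
\lambda\equiv\frac{\mu(1-\beta)H}{\mu-\beta}\,\mathbf 1\{\Delta>0\}.
\]
The factor $I(t)\equiv\exp\{\int_0^t\lambda\,ds\}$ is positive and locally absolutely continuous. Set $Z\equiv I\Delta$ and $w\equiv(\mu-\beta)DI$. Then $Z$ has the sign of $\Delta$, and the product rule gives \eqref{Z}. \qed

\subsection{Proof of Proposition \ref{main}}

Fix an equilibrium with $F_P(0)<1$. Every equilibrium with beneficial search is of this kind. Let $B$ be the set of maximizers of $u_P$. Since $u_P$ is continuous and strictly decreasing after $\tau_P$, $B$ is a compact subset of $[0,\tau_P]$. By (E1), it contains the support of $F_P$. Let $m\equiv\min B$, and let $T$ be the largest point of that support. Then $m\leq T\leq\tau_P$, $T>0$, and $y>0$ on $[0,T)$.

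By \eqref{Z}, $Z$ is right-continuous with left limits. On $(0,\infty)$ it jumps exactly at the atoms of $F_P$, always downward. Two further facts will be used.
\begin{enumerate}
\item[(a)] On a subinterval of $[0,\tau_P]$ where $Z<0$, $u_P$ is strictly increasing. On one where $Z>0$, it is strictly decreasing. Indeed, Lemma \ref{index} and \eqref{trust} give $h=0$ in the first case and $a<1$ in the second, and \eqref{P} applies.
\item[(b)] If $s<t\leq T$ and $(s,t)$ does not meet $B$, then $Z$ is strictly increasing on $[s,t)$. Indeed, on $(s,t)$ we have $\ell y>0$ and $F_P$ has no mass, and \eqref{Z} applies.
\end{enumerate}

\noindent\textit{Step 1: At each $t\in B\cap(0,\tau_P)$, $Z(t)=0$ and $F_P$ has no atom.} The function $u_P$ cannot be strictly decreasing just before a maximizer or strictly increasing just after one. So by (a), every $t\in B$ satisfies
\begin{equation}\label{foc}
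Z(t^-)\leq0\ \text{ if }t>0,\qquad\qquad Z(t)\geq0\ \text{ if }t<\tau_P.
\end{equation}
When both apply, $0\leq Z(t)\leq Z(t^-)\leq0$.

\medskip
\noindent\textit{Step 2: $[m,T]\subseteq B$.} Otherwise, since $B$ is closed and contains $m$ and $T$, there are $s<t\leq T$ in $B$ with no point of $B$ between them. By \eqref{foc}, $Z(s)\geq0$. By (b), $Z>0$ on $(s,t)$. By (a), $u_P(t)<u_P(s)$, which contradicts $t\in B$.

\medskip
\noindent\textit{Step 3: The principal's strategy.} By Steps 1 and 2 and right-continuity, $Z=0$ on $[m,T)$. Equation \eqref{Z} then gives $dy=-\ell y\,dt$ on $(m,T)$, so
\begin{equation}\label{y}
y(t)=y(m)\exp\Big\{-\int_m^t\ell\,ds\Big\}\qquad\text{for }t\in[m,T).
\end{equation}
If $m<T$, this shows that $y(T^-)>0$. If $m=T$, then $y(T^-)=1$. In either case $T$ is an atom of $F_P$, and Step 1 forces $T=\tau_P$.

\medskip
\noindent\textit{Step 4: The agent's strategy and the response to news.} By (b) and \eqref{foc}, $Z<0$ on $[0,m)$. By \eqref{foc} and the atom at $\tau_P$, we have $Z(\tau_P)<0$. From $\tau_P$ onward $y=0$, so $Z$ stays negative, and $u_A(\infty)=u_A(\tau_P)$. By Lemma \ref{index}(i), the agent uses no time outside $[m,\tau_P)$, and so $a=1$ outside this interval by \eqref{trust}. Inside it, $Z=0$ and $y>0$, so $a=1$ by Lemma \ref{index}(ii).

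Since $a\equiv1$, (E2) implies that $F_A$ has no atoms. Thus $x$ is absolutely continuous, with $x'=-hx$, $x(m)=1$ and $x(\tau_P)=1-\sigma$. As $u_P$ is constant on $[m,\tau_P]$, \eqref{P} gives $h=k$ almost everywhere there. Therefore
\begin{equation}\label{x}
x(t)=\exp\Big\{-\int_m^t k\,ds\Big\}\ \text{ on }[m,\tau_P],\qquad\quad \exp\Big\{-\int_m^{\tau_P}k\,ds\Big\}=1-\sigma.
\end{equation}
If search is beneficial, then $0\notin B$, so $m>0$ and \eqref{x} implies $\sigma<\shi$. Conversely, if $\sigma<\shi$, then \eqref{x} implies $m=\tau_M\in(0,\tau_P)$, and Step 1 gives $y(m)=1$. Equations \eqref{y} and \eqref{x} are then the strategies in the proposition.

\medskip
\noindent\textit{Step 5: Existence.} Let $\sigma<\shi$ and take the stated profile, with densities $f_A=kx/\sigma$ and $f_P=\ell y$ on $[\tau_M,\tau_P)$ and zero elsewhere. By \eqref{signs} and the definition of $\tau_M$, $F_A$ and $F_P$ are distributions with the stated supports and atoms. Since $h<k+c$ everywhere, $a\equiv1$ satisfies (E2).

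By \eqref{P}, $u_P$ equals $u_P^{FB}$ and rises on $[0,\tau_M]$, is constant on $[\tau_M,\tau_P]$, and falls afterward. By \eqref{A}, $u_A=\ub$ equals $u_A^{FB}$ and rises on $[0,\tau_M]$, is constant on $[\tau_M,\tau_P)$, jumps down at $\tau_P$, and is constant afterward. So (E1) holds and player $i$ receives $u_i^{FB}(\tau_M)$. Search is beneficial because $u_P^{FB}(\tau_M)>\theta$. \qed

\subsection{Proof of Proposition \ref{none}}

\noindent\textit{Step 1: The threshold.} As $\tau_J$ runs from $0$ to $\tau_P$, the left side of \eqref{J} rises strictly and continuously from zero, while the right side falls strictly and continuously to zero. So there is a unique solution, it is interior, and $\slo>0$. Since $D$ and $q$ are strictly decreasing, dividing \eqref{J} by $D(\tau_J)q(\tau_J)$ gives $c\,\tau_J<\int_{\tau_J}^{\tau_P}k\,ds$. Hence $\int_0^{\tau_J}(k+c)\,ds<\int_0^{\tau_P}k\,ds$, which is $\slo<\shi$.

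\medskip
\noindent\textit{Step 2: Sufficiency.} Let $\sigma\geq\slo$. Choose $F_A$ with $x(t)=q(\min\{t,\tau_J\})$ on $[0,\tau_P]$, and put the remaining probability $1-\slo/\sigma$ at any one time after $\tau_P$. Choose $a$ to satisfy (E2), and let $F_P(0)=1$. By \eqref{P} and \eqref{J}, $u_P$ falls on $[0,\tau_J]$, rises back to exactly $\theta$ at $\tau_P$, and then falls. Stopping at zero is therefore optimal. Since $y\equiv0$, we have $u_A\equiv\beta$, so $F_A$ is optimal too. If $\sigma>\slo$, moving the late atom gives a continuum of equilibria.

\medskip
\noindent\textit{Step 3: Necessity.} Define $z$ on $[0,\tau_P]$ by $z=D$ on $[\tau_J,\tau_P]$ and
\[
q(t)z(t)=q(\tau_J)D(\tau_J)+c\int_t^{\tau_J}Dq\,ds\qquad\text{for }t\leq\tau_J.
\]
On $[0,\tau_J]$, the functions $qz$ and $qD$ have slopes $-cDq$ and $-(c+k+\rho+H)Dq$, and they agree at $\tau_J$. Hence $0<z\leq D$, and $z/D$ is a feasible response to news. By \eqref{J},
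\[
z(0)=(1-\slo)C,\qquad\text{where }C\equiv D(\tau_J)+\int_{\tau_J}^{\tau_P}Dk\,ds>0.
\]
Also, $(k+c)z-cD-z'$ equals zero before $\tau_J$ and $(k+\rho+H)D$ after it.

In any equilibrium, $a$ maximizes \eqref{uP} pointwise, by (E2). Replacing $a$ with $z/D$ and integrating by parts gives
\begin{align*}
\frac{u_P(\tau_P)-\theta}{\theta-\mu}
&\geq\int_0^{\tau_P}x\{(k+c)z-cD\}\,ds-\sigma\int_{[0,\tau_P)}z\,dF_A\\
&=\int_{\tau_J}^{\tau_P}x\,(k+\rho+H)D\,ds+D(\tau_P)\,x(\tau_P^-)-z(0)\\
&\geq(1-\sigma)C-z(0)=(\slo-\sigma)C.
\end{align*}
The last inequality uses $x\geq1-\sigma$ and $(\rho+H)D=-D'$. If $\sigma<\slo$, then $u_P(\tau_P)>\theta$, so every equilibrium has beneficial search. \qed

\end{document}
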